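\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\flow}{\mathsf{flow}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\closing}{\hspace*{\fill}$\square$}

\title{Deterministic Universal Network Codes \\
       with Polynomial Packet Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct linear network codes that use neither randomness nor
knowledge of the topology, and that deliver exactly the max-flow to
every receiver of every acyclic network, with zero error. The packet
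length and the complexity of construction, encoding, and decoding are
polynomial in the network size. The previous deterministic universal
design for general rates has exponential complexity.
\end{abstract}

\begin{IEEEkeywords}
Derandomization, folded Wronskian, multicast, network coding,
skew polynomial, universal code, zero-error code.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

In many communication networks, no node knows the whole topology. Links
fail, nodes join, and the set of receivers changes. Random linear
network coding suits such networks well: each node sends random linear
combinations of the packets that it holds, and with high probability a
receiver obtains as much information as its max-flow allows. This
guarantee concerns a network that is fixed before the coefficients are
drawn. One would rather have a single explicit list of coefficients
that works for \emph{all} networks.

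In this paper, we construct such a list in polynomial time. The
setting is the following.
\begin{itemize}
\item
A \emph{packet} is a vector of $m$ bits. Every packet other than a
source packet is computed from earlier packets.
\item
Each dependence of one packet on another carries its own integer
\emph{label} $j < N$. For instance, the label can be formed locally
from the identifiers of an incoming link and an outgoing link.
\item
A \emph{code} is a list $X_0, X_1, \ldots, X_{N-1}$ of $m \times m$
binary matrices. A packet is formed by multiplying each of its inputs
by the matrix with the respective label and adding the results.
\item
The code is \emph{universal} if, in every network and under every such
labeling, each receiver obtains $m$ independent linear combinations of
the source bits per unit of its max-flow.
\end{itemize}

Ho, Jaggi, Vyetrenko, and Xia~\cite{HJVX} gave a deterministic
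universal design for general rates. Its complexity is exponential,
which left open whether polynomial complexity is possible. We show that
it is. Our codes have the following properties.
\begin{itemize}
\item
They can be computed deterministically in time polynomial in $N$, and
have $m = O(N^6 \log N)$ (Theorem~\ref{thm:network}). Polynomial growth
is unavoidable, since every universal code has
$m \ge \lfloor N/2 \rfloor$.
\item
They lose no rate. The max-flow is attained for all sets of received
packets at once, and under all patterns of link failures.
\item
They extend to the case where no bound $N$ is known. There is one
infinite list of operations on bit streams that serves all networks,
and its $j$th member has complexity polynomial in $j$
(Theorem~\ref{thm:unbounded}).
\end{itemize}
The codes are vector-linear: the matrices $X_j$ need not commute. We do
not obtain scalar-linear codes, and the exponents are too large for
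practical use.

\subsection{Paper Overview}

Section~\ref{sec:simple} treats a simplified problem, in which the
matrices have entries in a rational function field and a small loss of
rank is tolerated. A hypothetical decoding ambiguity is written as an
array. The existence of a flow forces the rank of this array to be at
most the size of its support, whereas our matrices force the rank to be
larger.

Section~\ref{sec:main} contains the main construction. It removes the
loss of rank, passes to a finite field, and applies the result to
networks. Section~\ref{sec:unbounded} removes the dependence on $N$.

\subsection{Related Work}

Ahlswede \emph{et al.}~\cite{ACLY} showed that coding attains the
max-flow in multicast, and Li \emph{et al.}~\cite{LYC} showed that
linear coding suffices. Koetter and M\'edard~\cite{KM} expressed
decodability as the non-vanishing of a determinant in the coding
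coefficients; we use their formulation in Section~\ref{sec:model}.
Random coefficients were analyzed by Ho \emph{et al.}~\cite{Ho}.

Deterministic polynomial-time designs are due to Jaggi
\emph{et al.}~\cite{Jaggi} and Harvey \emph{et al.}~\cite{HKM}. These
algorithms are given the topology. Their running time also grows with
the number of receivers and failure patterns to be served, and this
number is exponential when all failure patterns are allowed.

Closest to our problem is~\cite{HJVX}, which contains two deterministic
zero-error designs that do not depend on the network. One is restricted
to rate two. The other handles all rates at exponential complexity, and
is presented there mainly as an existence result. For dynamic networks,
Haeupler and Karger~\cite{HK} proved that fixed coefficients can
withstand an omniscient adversary, but their uniform algorithm spends
super-polynomial time before sending its first message.

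The determinants in question have also been studied in complexity
theory. Gurjar and Thierauf~\cite{GT} constructed hitting sets of
quasi-polynomial size for them, from which one can derive universal
codes with $m = N^{O(\log N)}$. More recently, Chatterjee, Ghosh,
Gurjar, Raj, and Thierauf~\cite{CGGRT} placed bipartite matching in NC;
see also Kopparty and Saraf~\cite{KS}, and the approximate
representations of gammoids of Koana and Kumabe~\cite{KK}. The idea of
replacing scalars by blocks built from subspace designs, so that a
Hall-type condition becomes a rank condition, is due to~\cite{CGGRT},
and Section~\ref{sec:simple} uses it. A network code requires in
addition that the blocks be square, be fixed in advance, and lose no
rank. We are not aware of a published construction of polynomial size
with these three properties.

Our proof draws on three further techniques. The root count for folded
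Wronskians is that of Guruswami and Kopparty~\cite{GK}. Comparing the
rank of an array with the size of its support, with a separate
scrambler acting on each column, is an argument of Roth and
Vontobel~\cite{RV}. Rounding a rank by means of a cyclic division
algebra is due to Ivanyos, Qiao, and Subrahmanyam~\cite{IQS}. We prove
the versions that we need.

\subsection{Notation}

We write $[n] = \{0, 1, \ldots, n-1\}$. Rows and columns are indexed
from $0$, and $U_k$ is column $k$ of the matrix $U$. For a field $K$, a
column vector $(u_i)_{i \in [D]} \in K^D$ is identified with the
polynomial $\sum_i u_i x^i$.

Let $F$ be a field and $t$ an indeterminate. For $c \in F(t)$, we let
$\ord(c)$ be the order of $c$ at $t = 0$, with $\ord(0) = \infty$. If
$u \in F(t)^D$ is nonzero and $\nu$ is the least order of an entry of
$u$, then the \emph{leading part} $\bar{u} \in F^D$ is the value of
$t^{-\nu} u$ at $t = 0$. It is nonzero, and
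$\overline{Pu} = P \bar{u}$ for every invertible matrix $P$ over $F$.
Vectors whose leading parts are linearly independent over $F$ are
linearly independent over $F(t)$, since after rescaling they have a
maximal minor that is nonzero at $t = 0$.

A square matrix $A$ is \emph{read-once over $F$} if each entry is either
an element of $F$ or one of the indeterminates $y_0, y_1, \ldots$, and
no indeterminate occurs twice. Given square matrices $X_0, X_1, \ldots$
of a common size, $A(X)$ denotes the block matrix obtained by replacing
each $y_j$ by $X_j$ and each constant $c$ by $cI$.

\section{Simplified Construction}
\label{sec:simple}

In this section and in Section~\ref{sec:exact}, $N \ge 2$ is a power of
$2$, and
\begin{align*}
  D = 3N^2 + 1 \; , \qquad L = 4N \; .
\end{align*}
Thus $D$ is odd and $L$ is a power of $2$. We let $q$ be the least power
of $2$ that exceeds $2ND$, and $\gamma$ a primitive element of
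$F = \GF(q)$. We will construct $D \times D$ matrices over $F[t]$ that
nearly preserve the rank of every nonsingular read-once matrix in
$y_0, \ldots, y_{N-1}$.

\subsection{Rank Versus Support}
\label{sec:support}

Let $A$ be an $n \times n$ read-once matrix over $F$ with
$\det A \ne 0$, whose indeterminates are $y_j$ for
$j \in J \subseteq [N]$. Let $y_j$ occur in row $\rho(j)$ and column
$\kappa(j)$, and let $A^\circ$ be the matrix obtained by setting all
indeterminates to zero. For an extension field $K$ of $F$, define the
linear code
\begin{align*}
  \code_K = \Bigl\{ (\xi, \eta) \in K^n \times K^J :
      A^\circ \xi + \sum_{j \in J} \eta_j \, e_{\rho(j)} = 0 \Bigr\} \; ,
\end{align*}
where $e_i$ is the $i$th unit vector. For an array $Z = (U \,|\, V)$
whose rows lie in $\code_K$, with the columns of $U$ indexed by $[n]$
and those of $V$ by $J$, put
\begin{align*}
  \supp(Z) = \{ j \in J : U_{\kappa(j)} \ne 0
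                \textrm{ or } V_j \ne 0 \} \; .
\end{align*}

\begin{lemma}
\label{lem:support}
We have $\dim \code_K \le N$, and every array $Z$ with rows in
$\code_K$ satisfies
\begin{align*}
  \rank(Z) \le |\supp(Z)| \; .
\end{align*}
\end{lemma}

\begin{IEEEproof}
Let $K'$ be obtained by adjoining the indeterminates $y_j$ to $K$. This
extension changes neither ranks nor dimensions. Consider the linear map
on $\code_{K'}$ given by
\begin{align*}
  (\xi, \eta) \mapsto
  \bigl( \eta_j - y_j \, \xi_{\kappa(j)} \bigr)_{j \in J} \; .
\end{align*}
A word in its kernel satisfies $A \xi = 0$, so $\xi = 0$ and then
$\eta = 0$. Hence the map is injective, which gives the first claim. It
sends each row of $Z$ to a vector that vanishes outside $\supp(Z)$,
which gives the second.
\end{IEEEproof}

\subsection{The Scramblers}

We next define matrices that force the opposite inequality. Their
analysis relies on the following lemma (see~\cite{GK}).

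\begin{lemma}
\label{lem:wronskian}
Let $W$ be an $F$-linear space of dimension $r \ge 1$ of polynomials of
degree at most $d < D$. There is a nonzero $\Phi \in F[x]$ of degree at
most $rd$ with the following property. If some nonzero $f \in W$
vanishes at $\gamma^{s+i}$ for all $i \in [a]$, then $\Phi$ vanishes at
no fewer than $a - r + 1$ of these $a$ points (here $0 \le a \le D$).
\end{lemma}

\begin{IEEEproof}
Take a basis $(f_k)_{k \in [r]}$ of $W$ that consists of monic
polynomials of distinct degrees $d_k$, and let
\begin{align*}
  \Phi(x) = \det \bigl( f_k(\gamma^i x) \bigr)_{i, k \in [r]} \; .
\end{align*}
Its degree is at most $\sum_k d_k \le rd$. The coefficient of
$x^{\sum_k d_k}$ is the Vandermonde determinant of the distinct elements
$\gamma^{d_k}$, so $\Phi \ne 0$. At $x = \gamma^{s+i}$ with
$0 \le i \le a - r$, the matrix annihilates the coordinate vector of
$f$, and so $\Phi$ vanishes there.
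\end{IEEEproof}

For $j \in [N]$ and $i \in [D]$, define
\begin{align*}
  f_{j,i}(x) &= \prod_{k \in [i]} \bigl( x - \gamma^{2jD + k} \bigr) \; , \\
  g_{j,i}(x) &= \prod_{k \in [i]} \bigl( x - \gamma^{(2j+1)D + k} \bigr) \; .
\end{align*}
Since $q > 2ND$, these $2N$ families draw their roots from $2N$ disjoint
sets. Let $P_j$ and $Q_j$ be the $D \times D$ matrices over $F$ whose
$i$th columns are $f_{j,i}$ and $g_{j,D-1-i}$, respectively; note the
reversed order in $Q_j$. Both matrices are invertible, as the columns of
each have distinct degrees. Finally, let
\begin{align*}
  \Delta = \diag \bigl( t^{\lfloor i/N \rfloor} \bigr)_{i \in [D]} \; .
\end{align*}
All exponents in $\Delta$ are at most $3N < L$.

\begin{definition}
\label{def:scrambler}
A list $X_0, \ldots, X_{N-1}$ of $D \times D$ matrices over $F[t]$ is a
list of \emph{scramblers} if
\begin{align*}
  X_j \equiv Q_j \, \Delta \, P_j^{-1} \pmod{t^L}
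\end{align*}
for every $j \in [N]$. \closing
\end{definition}

The freedom to add multiples of $t^L$ will be used in
Section~\ref{sec:exact}.

\begin{lemma}
\label{lem:expansion}
Let $X_0, \ldots, X_{N-1}$ be scramblers and let $T \subseteq [N]$ be
nonempty. For $j \in T$, let $u_j \in F(t)^D$ be nonzero and put
$v_j = X_j u_j$. If all the $u_j$ and $v_j$ have degree less than
$D - 3N$ in $x$, then together they span a space of dimension greater
than $|T|$ over $F(t)$.
\end{lemma}

\begin{IEEEproof}
We first show that $\bar{u}_j$ and $\bar{v}_j$ have, between them, at
least $D - N$ prescribed roots. Fix $j \in T$ and write $u_j = P_j c$
and $v_j = Q_j c'$. After multiplying $u_j$ by a power of $t$, we may
assume that $\min_i \ord(c_i) = 0$. Let $a = a_j$ be the least index with
$\ord(c_a) = 0$. Then $\bar{u}_j$ is a combination of the $f_{j,i}$ with
$i \ge a$, and so
\begin{align}
  \label{eq:u}
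  f_{j,a_j} \textrm{ divides } \bar{u}_j \; .
\end{align}
By Definition~\ref{def:scrambler},
\begin{align*}
  \ord \bigl( c'_i - t^{\lfloor i/N \rfloor} c_i \bigr) \ge L \; ,
  \quad i \in [D] \; .
\end{align*}
Since $\lfloor a/N \rfloor < L$, we get
$\ord(c'_a) = \lfloor a/N \rfloor$, while
$\ord(c'_i) > \lfloor a/N \rfloor$ for all $i \ge a + N$. Thus
$v_j \ne 0$, and $\bar{v}_j$ is a combination of the $g_{j,D-1-i}$ with
$i < a + N$. Writing $a'_j = \max \{ 0, D - N - a_j \}$, we obtain that
\begin{align}
  \label{eq:v}
  g_{j,a'_j} \textrm{ divides } \bar{v}_j \; .
\end{align}

Now let $W$ be the $F$-span of all the $\bar{u}_j$ and $\bar{v}_j$, and
let $r = \dim W \ge 1$. It suffices to prove that $r > |T|$. Suppose
instead that $r \le |T| \le N$. Lemma~\ref{lem:wronskian} provides a
nonzero $\Phi$ with
\begin{align*}
  \deg \Phi \le r (D - 3N - 1) \; .
\end{align*}
By~(\ref{eq:u}), (\ref{eq:v}), and the disjointness of the root sets,
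the number of distinct roots of $\Phi$ is at least
\begin{align*}
  \sum_{j \in T} (a_j + a'_j - 2r + 2)
    &\ge |T| \, (D - N - 2r + 2) \\
    &\ge r \, (D - 3N + 2) \; .
\end{align*}
This exceeds $\deg \Phi$, a contradiction.
\end{IEEEproof}

\subsection{Bounding the Loss of Rank}

\begin{theorem}
\label{thm:simple}
Let $X_0, \ldots, X_{N-1}$ be scramblers, and let $A$ be a read-once
matrix over $F$ in $y_0, \ldots, y_{N-1}$ with $\det A \ne 0$. Then the
kernel of $A(X)$ over $F(t)$ has dimension at most $3N^2 = D - 1$.
\end{theorem}

\begin{IEEEproof}
Use the notation of Section~\ref{sec:support} with $K = F(t)$. A kernel
vector consists of $n$ blocks in $K^D$, which we take as the columns of
a $D \times n$ array $U$. Put $V_j = X_j U_{\kappa(j)}$ for $j \in J$.
The kernel equations say exactly that each row of $Z = (U \,|\, V)$ lies
in $\code_K$.

Map each kernel vector to the last $3N$ rows of its array $Z$. This map
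is linear, and by Lemma~\ref{lem:support} its range has dimension at
most $3N \cdot N$. It remains to show that the map is injective.

Suppose that $U \ne 0$ and that the last $3N$ rows of $Z$ vanish. Let
$T = \supp(Z)$; this is the set of $j \in J$ with $U_{\kappa(j)} \ne 0$.
Lemma~\ref{lem:support} gives
\begin{align*}
  1 \le \rank(Z) \le |T| \; .
\end{align*}
All columns of $Z$ have degree less than $D - 3N$, so
Lemma~\ref{lem:expansion} applies to the columns $u_j = U_{\kappa(j)}$
and $v_j = V_j$, $j \in T$. It gives $\rank(Z) > |T|$, a contradiction.
\end{IEEEproof}

\section{Main Code Construction}
\label{sec:main}

In Section~\ref{sec:exact}, we choose the scramblers in a ring over
which a nonzero kernel has dimension at least $D$, and then specialize
$t$. Section~\ref{sec:model} defines the network code and proves that it
is universal, and Section~\ref{sec:examples} gives applications.

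\subsection{Removing the Loss of Rank}
\label{sec:exact}

Identify $F^D$ with the field $E = \GF(q^D)$ through any fixed basis.
Multiplication by $c \in E$ is then a $D \times D$ matrix over $F$, which
we also denote by $c$. Let $\sigma$ be the matrix of the map
$a \mapsto a^q$. We have $\sigma c = c^q \sigma$ and $\sigma^D = I$.
Every $D \times D$ matrix over $F$ can be written uniquely as
$\sum_{k \in [D]} c_k \sigma^k$ with $c_k \in E$. Indeed, a nontrivial
sum of this form has at most $q^{D-1}$ zeros in $E$, and there are
$q^{D^2}$ such sums.

Put $b = 1 + t$ and $\theta = b \sigma$, and let
\begin{align*}
  \ring = \Bigl\{ \textstyle \sum_{\ell=0}^{d} c_\ell \, \theta^\ell :
          d \ge 0 , \; c_\ell \in E \Bigr\} \; .
\end{align*}
This is a ring of $D \times D$ matrices over $F[b] = F[t]$, isomorphic
to a skew polynomial ring~\cite{Ore}. It contains $cI$ for every
$c \in F$.

\begin{lemma}
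\label{lem:lift}
There are scramblers $X_0, \ldots, X_{N-1}$ in $\ring$ whose degrees in
$b$ are less than $DL$.
\end{lemma}

\begin{IEEEproof}
The matrix $Q_j \Delta P_j^{-1}$ has degree less than $L$ in $b$, so it
has an expansion
\begin{align*}
  Q_j \Delta P_j^{-1}
    = \sum_{i \in [L]} \sum_{k \in [D]} c_{i,k} \, b^i \sigma^k \; ,
  \quad c_{i,k} \in E \; .
\end{align*}
Since $\gcd(D, L) = 1$, there is a unique $\ell(i,k) \in [DL]$ that is
congruent to $i$ modulo $L$ and to $k$ modulo $D$. Define
\begin{align}
  \label{eq:lift}
  X_j = \sum_{i \in [L]} \sum_{k \in [D]} c_{i,k} \, \theta^{\ell(i,k)} \; .
\end{align}
The characteristic is $2$ and $L$ is a power of $2$, so $b^L = 1 + t^L$.
Hence
$\theta^{\ell(i,k)} = b^{\ell(i,k)} \sigma^k \equiv b^i \sigma^k$ modulo
$t^L$, as required.
\end{IEEEproof}

\begin{lemma}
\label{lem:ring}
Let $B$ be a square block matrix with blocks in $\ring$.
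\begin{itemize}
\item[(i)]
If $\det B = 0$, then the kernel of $B$ over $F(b)$ has dimension at
least $D$.
\item[(ii)]
$\det B$ is a polynomial in $b^D$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(i) Let $g, g' \in \ring$ have top terms $c \theta^d$ and
$c' \theta^{d'}$, where $c, c' \ne 0$ and $d \ge d'$. Then
\begin{align*}
  g - c \, (c')^{-q^{d-d'}} \theta^{d-d'} g'
\end{align*}
has degree less than $d$. Euclid's algorithm, applied to one block
column after another, therefore brings $B$ to block upper triangular
form by invertible block row operations. These operations do not change
the kernel.

A nonzero element of $\ring$ has nonzero determinant, since its top
coefficient in $b$ is an invertible matrix $c \sigma^d$. So if
$\det B = 0$, then some diagonal block is zero, say the one with index
$k$. The first $k+1$ block columns are then confined to the first $k$
block rows, and the kernel has dimension at least $D$.

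(ii) Extend scalars to an algebraic closure of $F$, and use the
coordinates given by the $D$ embeddings $a \mapsto a^{q^i}$ of $E$. In
these coordinates every $c \in E$ is diagonal, and $\sigma$ is the cyclic
shift $(w_i)_i \mapsto (w_{i+1})_i$. As $D$ is odd, there is a primitive
$D$th root of unity $\zeta$. The matrix $G = \diag(\zeta^i)_{i \in [D]}$
commutes with every $c \in E$ and satisfies
$G^{-1} \sigma G = \zeta \sigma$. Conjugating all blocks of $B$ by $G$
thus has the same effect as replacing $b$ by $\zeta b$. Hence $\det B$ is
invariant under this replacement, and only powers of $b^D$ occur in it.
\end{IEEEproof}

Let $M$ be a prime with $NDL < M < 2NDL$, and let $\beta$ generate
$\GF(q^M)$ as a field over $F$. Denote by $X^*_j$ the $D \times D$ matrix
over $\GF(q^M)$ obtained by substituting $b = \beta$ in the entries of
the matrix~(\ref{eq:lift}).

\begin{theorem}
\label{thm:exact}
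The matrices $X^*_0, \ldots, X^*_{N-1}$ can be computed deterministically
in time polynomial in $N$. For every read-once matrix $A$ over $F$ in
$y_0, \ldots, y_{N-1}$ with $\det A \ne 0$, the matrix $A(X^*)$ is
invertible.
\end{theorem}

\begin{IEEEproof}
Let $X$ be the list in Lemma~\ref{lem:lift}. By
Theorem~\ref{thm:simple}, the kernel of $A(X)$ has dimension less than
$D$. By Lemma~\ref{lem:ring}, it follows that
\begin{align*}
  \det A(X) = \varphi(b^D)
\end{align*}
for a nonzero polynomial $\varphi$ over $F$. At most $ND$ columns of
$A(X)$ depend on $b$, and their entries have degree less than $DL$.
Therefore $\deg \varphi < NDL < M$.

The element $\beta^D$ is not in $F$, since $\beta$ has degree $M > D$
over $F$. As $M$ is prime, $\beta^D$ also has degree $M$. Hence
$\det A(X^*) = \varphi(\beta^D) \ne 0$.

As for the complexity, $F$, $\gamma$, and $M$ can be found by exhaustive
search. An irreducible polynomial of any prescribed degree $d$ over a
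finite field of characteristic $2$ can be constructed deterministically
in time polynomial in $d$ and the logarithm of the field
size~\cite{Shoup}. Taking $d = D$ and $d = M$ gives $E$ and $\beta$. The
remaining steps are linear algebra of polynomial size.
\end{IEEEproof}

After a basis of $\GF(q^M)$ over $\GF(2)$ is fixed, each $X^*_j$ becomes
an $m \times m$ binary matrix, where
\begin{align}
  \label{eq:m}
  m = D M \log_2 q = O(N^6 \log N) \; .
\end{align}
For an arbitrary $N \ge 1$, we first round $N$ up to a power of $2$ that
is at least $2$. We write $\mu(N)$ for the resulting value of $m$.

\subsection{Network Model and Code Definition}
\label{sec:model}

A \emph{packet graph} is a finite directed acyclic graph whose arcs
carry distinct nonnegative integer labels, and in which some vertices
without incoming arcs are designated as \emph{sources}. The vertices
stand for packets. An arc $(w,v)$, with label $\lambda(w,v)$, means that
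$w$ is available to the node that forms $v$. For vertex sets $S$ and
$T$, let $\flow(S,T)$ be the largest number of vertex-disjoint paths from
$S$ to $T$, where paths of length zero are allowed.

For example, in an acyclic network with unit-capacity links, the
vertices are the source packets and the links. The arcs join whatever
enters a node to the links that leave it. If $S$ consists of $k$ packets
at a source node and $T$ of the links into a receiver, then $\flow(S,T)$
is the smaller of $k$ and the usual max-flow between the two nodes.

\begin{definition}
\label{def:code}
Consider a packet graph with labels in $[N]$. Each source $v$ carries an
arbitrary vector $p_v \in \GF(2)^m$, and every other vertex $v$ carries
\begin{align}
  \label{eq:encode}
  p_v = \sum_{w \,:\, (w,v) \textrm{ is an arc}}
        X^*_{\lambda(w,v)} \, p_w \; .
\end{align}
For a set $S$ of sources and a set $T$ of vertices, the \emph{transfer
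map} takes $(p_v)_{v \in S}$ to $(p_v)_{v \in T}$, with the sources
outside $S$ set to zero. \closing
\end{definition}

\begin{theorem}
\label{thm:network}
The code of Definition~\ref{def:code} is universal: in every packet
graph with labels in $[N]$, for every set $S$ of sources and every set
$T$ of vertices, the transfer map has rank exactly
$m \cdot \flow(S,T)$.
\end{theorem}

\begin{IEEEproof}
Let $h = \flow(S,T)$. By Menger's theorem, some $h$ vertices meet all
paths from $S$ to $T$. The transfer map factors through the packets at
these vertices, so its rank is at most $mh$.

For the other direction, fix $h$ disjoint paths from $S$ to $T$. Let $S'$
be the set of their first vertices and $T'$ the set of their last
vertices. Define a square matrix $A$, with rows indexed by the vertices
$v \notin S'$ and columns by the vertices $w \notin T'$, by
\begin{align*}
  A_{v,w} =
  \begin{cases}
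    1                & \textrm{if $v = w$} \\
    y_{\lambda(w,v)} & \textrm{if $(w,v)$ is an arc} \\
    0                & \textrm{otherwise} \; .
  \end{cases}
\end{align*}
It is read-once over $\GF(2)$, since the labels are distinct.

Set $y_j = 1$ on the arcs of the $h$ paths and $y_j = 0$ on all other
arcs. Take a kernel vector of the resulting matrix and extend it by
zeros on $T'$. This vector vanishes off the paths and is constant along
each path, so it is zero. Hence $\det A \ne 0$, and $A(X^*)$ is
invertible by Theorem~\ref{thm:exact}.

Now let the sources outside $S'$ be zero, and suppose that $p_v = 0$ for
all $v \in T'$. By~(\ref{eq:encode}), the vector $(p_w)_{w \notin T'}$
lies in the kernel of $A(X^*)$, so all packets are zero. The transfer map
from $S'$ to $T'$ is therefore injective, and the rank is at least $mh$.
\end{IEEEproof}

In particular, a receiver recovers all source packets, by Gaussian
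elimination, whenever its flow equals their number. As usual in network
coding, the receiver needs its transfer map. It can compute this map
from the labeled arcs upstream of it, or read it from packet headers.
The overhead is polynomial in the size of the graph and in $N$, and is
paid once for any number of blocks sent over the same graph.

\begin{remark}
\label{rem:lower}
Every universal code $X_0, \ldots, X_{N-1}$ has
$m \ge n = \lfloor N/2 \rfloor$. To see this, take one source $s$,
vertices $w_i$ for $i \in [n]$, and a vertex $v$. Include all arcs
$(w_i, v)$, with labels $n + i$. Include the arc $(s, w_i)$, with label
$i$, only for $i$ in a nonempty set $I \subseteq [n]$. The flow from $s$
to $v$ is $1$, so $\sum_{i \in I} X_{n+i} X_i$ must be invertible for
every such $I$. For a fixed $p \ne 0$, the $n$ vectors $X_{n+i} X_i \, p$
are then linearly independent over $\GF(2)$. We do not know how to close
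the gap between this bound and~(\ref{eq:m}) with an explicit code.
\closing
\end{remark}

\subsection{Examples}
\label{sec:examples}

\begin{example}
\label{ex:failures}
Suppose that failed links deliver the zero packet. This amounts to
deleting the arcs that enter the corresponding vertices, which leaves a
packet graph. By Theorem~\ref{thm:network}, every set of receivers
obtains its full max-flow in the surviving network, under each of the
exponentially many failure patterns. No node changes its operation.
\closing
\end{example}

\begin{example}
\label{ex:links}
In a network with unit-capacity links, it suffices to label links rather
than pairs of links. Number the links and source packets by distinct
elements of $[N]$, and let link $e$ carry
\begin{align*}
  p_e = X^*_e \, s_e \; , \qquad
  s_e = \sum_{e'} \frac{p_{e'}}{\gamma^{e} + \gamma^{N+e'}} \; ,
\end{align*}
where $e'$ ranges over the links and source packets that enter the tail
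of $e$.

Choose paths and sets $S', T'$ as in the proof of
Theorem~\ref{thm:network}. Replace $X^*_e$ by $y_e$, substitute $p_e = 0$
for $e \in T'$, and add the equations $p_e = 0$ for the sources outside
$S'$. This gives a square read-once system over $F$. Set $y_e = 1$ on the
paths and $y_e = 0$ elsewhere, so that $p_e = 0$ off the paths. At each
node, the packets on the paths that continue through it are mapped to the
outgoing ones by a square Cauchy matrix, which is invertible. Going
through the nodes in reverse topological order, we find that all unknowns
vanish.

Theorem~\ref{thm:exact} therefore applies, and the conclusion of
Theorem~\ref{thm:network} holds with $N$ equal to the number of links
and source packets.
\closing
\end{example}

\begin{example}
\label{ex:gossip}
Consider the indexed broadcast problem of~\cite{HK}. There are $n$ nodes
with identifiers in $[n]$, and $k$ numbered tokens of $d$ bits, each held
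initially by some node. In every round, each node broadcasts one message
to its neighbors in a connected graph chosen by an omniscient adversary.

Run $R = n + k - 2$ rounds, in which each node
applies~(\ref{eq:encode}) to all packets that it has stored. There are
$k + nR$ packets, so labeling each arc by its pair of endpoints gives
$N = (k + nR)^2$. Tokens are padded to a multiple of $m$ bits and are
coded block by block. Each message also carries its sender's identifier
and its $m \times km$ transfer matrix.

We claim that the flow from the tokens to the packets stored at any node
is $k$. Delete any $k-1$ packets. Some token remains. Call a node
\emph{informed} if it stores a packet that is still reachable from this
token. In at least $R - (k-1) = n - 1$ rounds no packet was deleted. In
each of these rounds, connectivity causes a new node to become informed,
unless all nodes already are. So all nodes end up informed, and the claim
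follows from Menger's theorem.

Thus all nodes decode all tokens after $n + k - 2$ rounds, using
deterministic polynomial-time computation and messages of
$d + (nk)^{O(1)}$ bits. For long tokens, this removes the
super-polynomial computation from the uniform algorithm of~\cite{HK}. For
short tokens it does not, since our overhead is much larger than their
$k^2 \log n$ bits.
\closing
\end{example}

\section{Networks of Unknown Size}
\label{sec:unbounded}

The designs of~\cite{HJVX} assume no bound on the size of the network,
so that nodes can be added without changing the existing ones. We now
obtain the same property. Each vertex carries a stream of bits, and label
$j$ is assigned an operator $Y_j$ that cuts a stream into consecutive
blocks and multiplies each block by a fixed binary matrix. The block
length depends only on $j$.

Define
\begin{align*}
  m_0 = 1 \; , \qquad
  m_\ell = m_{\ell-1} \cdot \mu(m_{\ell-1}^2) \quad (\ell \ge 1) \; .
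\end{align*}
The \emph{level} of label $j$ is the least $\ell \ge 1$ such that
$j < m_{\ell-1}$. For a label $j$ of level $\ell$, the block length of
$Y_j$ is $m_\ell$. A block is written as an array with $m_{\ell-1}$ rows
and $\mu(m_{\ell-1}^2)$ columns, the columns being consecutive pieces of
the stream. The operator $Y_j$ applies to row $k$ of this array the
matrix
\begin{align*}
  X^*_{j m_{\ell-1} + k}
\end{align*}
from the list of Theorem~\ref{thm:exact} for $N = m_{\ell-1}^2$. The block
length of a label of lower level divides $m_{\ell-1}$, so its operator
acts on each column of the array by one and the same matrix.

\begin{theorem}
\label{thm:unbounded}
The block length of $Y_j$, and the time needed to compute its matrix
deterministically, are polynomial in $j + 2$. Suppose that the operators
$Y_j$ are used in~(\ref{eq:encode}), in any packet graph, and let $\ell$
be the highest level of a label in that graph. Then, on each block of
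$m_\ell$ bits, the transfer map from any set $S$ of sources to any set
$T$ of vertices has rank $m_\ell \cdot \flow(S,T)$.
\end{theorem}

\begin{IEEEproof}
By~(\ref{eq:m}), we have $\mu(N) \le c N^7$ for a constant $c$, and so
$m_\ell \le c \, m_{\ell-1}^{15}$. A label $j$ of level $\ell \ge 2$
satisfies $j \ge m_{\ell-2}$, whence $m_\ell \le c^{16} j^{225}$. (We
have not tried to optimize this exponent.) Together with
Theorem~\ref{thm:exact}, this proves the first claim.

For the second claim, the proof of Theorem~\ref{thm:network} applies once
we establish the following. If $A$ is read-once over $\GF(2)$,
$\det A \ne 0$, and all indeterminates of $A$ have level at most $\ell$,
then $A(Y)$ is invertible on blocks of length $m_\ell$. We use induction
on $\ell$. For $\ell = 0$ there are no indeterminates, and the statement
is clear.

Let $\ell \ge 1$. Form a matrix $B$ from $A$ by the following
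replacements:
\begin{itemize}
\item
each constant $a$ becomes $aI$, of size $m_{\ell-1}$;
\item
each $y_j$ of level less than $\ell$ becomes the matrix of $Y_j$ on
blocks of length $m_{\ell-1}$;
\item
each $y_j$ of level $\ell$ becomes
$\diag(y'_{j m_{\ell-1} + k})_{k \in [m_{\ell-1}]}$, where the $y'_i$ are
new indeterminates.
\end{itemize}
Then $B$ is read-once over $\GF(2)$, and its indeterminates have indices
less than $m_{\ell-1}^2$.

The polynomial $\det A$ is multilinear, so it stays nonzero under some
assignment of values in $\{0,1\}$ to the indeterminates of level $\ell$.
Let $A'$ be the matrix obtained from $A$ by this assignment. Giving each
$y'_{j m_{\ell-1} + k}$ the value assigned to $y_j$ turns $B$ into
$A'(Y)$ on blocks of length $m_{\ell-1}$, which is invertible by
induction. Hence $\det B \ne 0$.

By Theorem~\ref{thm:exact}, $B(X^*)$ is invertible. Operators of lower
level act on the columns of the arrays, and operators of level $\ell$ act
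on their rows. So, up to the order of the coordinates, $B(X^*)$ is the
matrix of $A(Y)$ on blocks of length $m_\ell$. This completes the
induction.
\end{IEEEproof}

\end{document}
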